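\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\allowdisplaybreaks

\begin{document}
\title[Navier--Stokes equations with vertical hyperviscosity]{Global well-posedness of the Navier--Stokes equations with hyperviscosity in only one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, global well-posedness, vertical hyperviscosity, supercritical dissipation.}
\subjclass[2020]{35Q30, 35B65, 76D03.}

\begin{abstract}
We study the three dimensional incompressible Navier--Stokes equations with dissipation of order $2\alpha$ in the horizontal variables and of order $2\beta$ in the vertical one. Every $H^1$ datum generates a unique global strong solution if $\frac12<\alpha\leq\frac54$ and $\frac2\alpha+\frac3\beta\leq4$. In particular, adding $\varepsilon|\partial_z|^3u$ to the usual viscous term prevents blow-up for every $\varepsilon>0$. The same proof shows that the operator $(-\Delta)^{5/4}$ in the theorem of J.-L.~Lions can be replaced by the weaker operator $(-\Delta)^{a/2}(1+|\partial_z|)^{5/2-a}$, for any $a\in(\frac32,\frac52]$. For $\alpha\leq1$, and for $a<2$, the energy is supercritical by a power of the frequency.
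\end{abstract}
\maketitle

\section{Introduction}

The three dimensional Navier--Stokes equations have global weak solutions for all data of finite energy \cite{Leray}, but the energy is too weak to keep them smooth. A classical way of measuring the gap is to ask how much more dissipation is needed. Lions \cite{Lions} proved global regularity when $-\Delta$ is replaced by $(-\Delta)^\alpha$ with $\alpha\geq\frac54$, the exponent at which the energy becomes scale invariant. This has been improved by logarithmic factors by Tao \cite{Tao1} and by Barbato, Morandin and Romito \cite{BMR}. For $\alpha<\frac54$ there is a partial regularity theory \cite{KP}, and global regularity holds if $\alpha$ is close to $\frac54$ in terms of the size of the data \cite{CH}. The example in \cite{Tao2} shows that, for $\alpha=1$, the energy identity and the usual estimates of the nonlinearity cannot by themselves exclude blow-up. For $\alpha=1$, blow-up under a smooth force has recently been reported, see the account in \cite{GYS}.

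It is then natural to ask whether the extra dissipation is needed in every direction. Hyperviscosity in the two horizontal directions was treated in \cite{Zhang}. Yang, Jiu and Wu \cite{YJW} kept the order $\frac52$ of Lions, but in only two directions for each component of the velocity. Paicu and Zhang \cite{PZ} obtained global solutions when the viscosity in one direction is large in terms of the data. To the best of our knowledge, the following problem has remained open: does hyperviscosity in a \emph{single} direction, with a fixed coefficient, give global regularity for all data?

A heuristic count shows the difficulty. Take a wave packet of unit energy, with horizontal frequency $\lambda$ and vertical frequency $\mu\leq\lambda$. Its amplitude can be as large as $\lambda\mu^{1/2}$. It is therefore advected at the rates
\[
\lambda^2\mu^{1/2}\ \text{ horizontally},\qquad \lambda\mu^{3/2}\ \text{ vertically}.
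\]
A damping rate $\lambda^{2\alpha}+\mu^{2\beta}$ dominates the first of these only if $\frac4\alpha+\frac1\beta\leq4$. For $\alpha\leq1$ this fails whatever $\beta$ is, so no amount of vertical hyperviscosity makes the energy critical.

We answer the question in the affirmative by showing that the dissipation only has to dominate the second, smaller rate. We consider, in $\R^3$, the system
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla p+\cL u=f,\label{NS1}\\
\nabla\cdot u=0,\label{NS2}
\end{gather}
with the initial condition
\begin{equation}
u|_{t=0}=u_0.\label{IC}
\end{equation}
We write $u=(u^1,u^2,u^3)=(v,w)$, where $v=(v^1,v^2)$ is the horizontal velocity and $w$ is the vertical one. Points are denoted by $(x_H,z)=(x,y,z)$ and frequencies by $\xi=(\xi_H,\xi_3)$, and $\nabla_H$, $\Delta_H$ act on $x_H$. The force $f$ is divergence free, since its gradient part can be put into $p$.

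The operator $\cL$ is a Fourier multiplier. Its symbol $\sigma$ is measurable, even, nonnegative, and bounded by a polynomial. We assume that, for some $c_0>0$,
\begin{equation}
1+\sigma(\xi)\geq c_0\,\rho(\xi)^a(1+|\xi_3|)^{2s},\qquad \rho(\xi):=1+|\xi_H|+|\xi_3|^{1/\gamma},\label{symbol}
\end{equation}
where
\begin{equation}
0<\gamma\leq1,\qquad 0\leq s<\tfrac12,\qquad a=1+\gamma\left(\tfrac32-2s\right).\label{param}
\end{equation}

\begin{definition}\label{def}
A divergence free field $u$ is a global strong solution to \eqref{NS1}--\eqref{IC} if, for every $T>0$,
\[
u\in C([0,T];L^2)\cap L^\infty(0,T;H^1),\qquad \cL^{1/2}u\in L^2(0,T;H^1),
\]
$u(0)=u_0$, and $\partial_tu+\mathbb P(u\cdot\nabla)u+\cL u=f$ in the sense of distributions. Here $\mathbb P$ is the Leray projection.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm}
Assume \eqref{symbol}--\eqref{param}. Let $u_0\in H^1(\R^3)$ and $f\in L^1_{\rm loc}([0,\infty);H^1(\R^3))$ be divergence free. Then \eqref{NS1}--\eqref{IC} has a unique global strong solution, and it depends continuously on $u_0$ in the $L^2$ norm. If moreover $u_0\in H^m$ and $f\in L^1_{\rm loc}([0,\infty);H^m)$ for an integer $m\geq2$, then $u\in L^\infty(0,T;H^m)$ for every $T>0$.
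\end{theorem}

Two special cases are of most interest.

\begin{corollary}\label{cor1}
The conclusions of Theorem \ref{thm} hold for
\[
\cL=\nu_1(-\Delta_H)^\alpha+\nu_2|\partial_z|^{2\beta},\qquad \frac12<\alpha\leq\frac54,\qquad \frac2\alpha+\frac3\beta\leq4,
\]
with any $\nu_1,\nu_2,\beta>0$. They also hold for $\cL=-\nu\Delta+\varepsilon|\partial_z|^{3}$ and for $\cL=-\nu\Delta+\varepsilon\partial_z^4$, with any $\nu,\varepsilon>0$.
\end{corollary}

\begin{corollary}\label{cor2}
The conclusions of Theorem \ref{thm} hold for
\[
\cL=(-\Delta)^{a/2}(1+|\partial_z|)^{\frac52-a},\qquad \frac32<a\leq\frac52.
\]
\end{corollary}

\begin{remark}
The curve $\frac2\alpha+\frac3\beta=4$ passes through the point $\alpha=\beta=\frac54$ of Lions. For $\alpha<\frac54$ it lies in the supercritical region $\frac4\alpha+\frac1\beta>4$. The horizontal dissipation may even be weaker than the Laplacian: $(\alpha,\beta)=(\frac45,2)$ is allowed.

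In Corollary \ref{cor2} the symbol is at most $(1+|\xi|)^{5/2}$ everywhere, and it has order only $a$ on the plane $\xi_3=0$. Thus the theorem of Lions, which is the case $a=\frac52$, is improved by a power near that plane. The results of \cite{Tao1,BMR} gain a logarithm in all directions, and they are not contained in ours.

We do not claim that \eqref{param} is sharp, and we prove nothing for the isotropic operator $(-\Delta)^\alpha$ with $\alpha<\frac54$.
\end{remark}

\begin{remark}
The scheme of the proof resembles that in the work of Li and Yuan \cite{LY} on $z$-weak solutions to the primitive equations, which builds on \cite{CT,CLT}. Each nonlinear term is estimated first along vertical lines and then by a two dimensional inequality in $x_H$. Vertical regularity alone then suffices to close an estimate for one part of the gradient, and the remaining derivatives obey linear inequalities. In \cite{LY} that part is $\partial_zv$, and the hydrostatic pressure makes its estimate possible. Here the dissipation supplies the vertical regularity, and the part estimated first is $\nabla_Hv$.

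To estimate $\nabla_Hv$ we use the vertical vorticity and $\partial_zw$ as unknowns. We learned this choice from Chemin and Zhang \cite{CZ}, see also \cite{HLLZ}. It exploits the conservation of enstrophy by planar flows. Those papers, like the criteria on $\partial_zu$ in \cite{KZ,CFZ}, \emph{assume} that a critical norm of the usual Navier--Stokes solution is finite. The criteria in \cite{KZ,CFZ} also rely on $L^q$ estimates of $w$, which do not carry over to hyperviscosity. The new point here is Proposition \ref{protri}, in which the factor $w$ is controlled by the energy dissipation alone. The logarithm in that proposition is of Brezis--Gallou\"et type \cite{BG}.
\end{remark}

Section 2 contains anisotropic inequalities and a regularized system. The a priori estimates are derived in Section 3. Theorem \ref{thm} and its corollaries are proved in Section 4, and the Appendix gives the proofs of some one dimensional inequalities.

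The letter $C$ stands for a constant depending only on $\gamma$, $s$, $c_0$ and, where it occurs, $m$. Integrals without a domain are taken over $\R^3$.

\section{Preliminaries}

We use the unitary Fourier transform. For a function of $z$ alone, we set $|\phi|_r:=\|(1+|\xi_3|)^r\hat\phi\|_{L^2(\R)}$. For a function on $\R^3$, we set
\[
\|\phi\|_{0,r}^2:=\int_{\R^2}|\phi(x_H,\cdot)|_r^2\,dx_H,\qquad
\|\phi\|_{\cH}^2:=\int\rho^a(1+|\xi_3|)^{2s}|\hat\phi|^2d\xi.
\]
Assumption \eqref{symbol} gives
\begin{equation}
c_0\|\phi\|_{\cH}^2\leq\|\phi\|_{L^2}^2+\|\cL^{1/2}\phi\|_{L^2}^2.\label{coer}
\end{equation}
The three positive numbers
\[
\theta:=\gamma\left(\tfrac12-s\right),\qquad \delta:=\tfrac12-\tfrac\gamma4,\qquad \kappa:=\min\{\theta,\delta\}
\]
satisfy
\begin{equation}
1+\theta=\tfrac a2+\delta,\qquad \gamma(1-s)=\tfrac a2-\delta,\qquad \kappa\leq\min\left\{a-1,\tfrac a2\right\}.\label{exps}
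\end{equation}

A function of $z$ is called \emph{$K$-limited} if its Fourier transform vanishes outside $[-K,K]$. The first lemma collects the estimates that we use along vertical lines. It is proved in the Appendix.

\begin{lemma}\label{lem1}
Let $0\leq s<\frac12$ and $K\geq1$, and let $\phi,\psi,g$ be functions on $\R$. If $\phi$ or $\psi$ is $K$-limited, then
\begin{equation}
|\phi\psi|_0\leq CK^{\frac12-s}|\phi|_s|\psi|_0.\label{v1}
\end{equation}
If $g$ is $K$-limited, then
\begin{align}
|g'|_0&\leq K^{1-s}|g|_s,\label{v2}\\
\left|\int_\R\phi\,g'\psi\,dz\right|&\leq CK^{\frac32-2s}|\phi|_s|g|_0|\psi|_s,\label{v3}\\
\left|\int_\R\phi\,g'\psi\,dz\right|&\leq CK^{1-s}|\phi|_1\min\big\{|g|_s|\psi|_0,\ |g|_0|\psi|_s\big\}.\label{v4}
\end{align}
\end{lemma}

For $j\geq0$, let $\phi_j$ be the function obtained by restricting $\hat\phi$ to the set $\{2^j\leq\rho(\xi)<2^{j+1}\}$. Thus $\phi=\sum_{j\geq0}\phi_j$. The spectrum of $\phi_j$ lies in $\{|\xi_H|\leq2^{j+1}\}$, and $\phi_j(x_H,\cdot)$ is $2^{\gamma(j+1)}$-limited for every $x_H$.

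Since $\rho(\xi+\xi')\leq2^{1/\gamma}\max\{\rho(\xi),\rho(\xi')\}$, there is an integer $N_0=N_0(\gamma)$ such that $\int\phi_j\psi_k\chi_l=0$ unless the two largest of $j,k,l$ differ by at most $N_0$. We call such triples $(j,k,l)$ \emph{admissible}.

\begin{lemma}\label{lem2}
For $j\geq0$ and $r\geq0$,
\begin{align}
\sup_{x_H}|\phi_j(x_H,\cdot)|_r&\leq C2^j\|\phi_j\|_{0,r},\label{h1}\\
\sup_{x_H}|\phi_j(x_H,\cdot)|_r&\leq C\sqrt{1+j}\,\|(\phi_j,\nabla_H\phi_j)\|_{0,r}.\label{h2}
\end{align}
Moreover,
\begin{equation}
\|\phi\|_{L^4}\leq C\|\phi\|_{\cH}.\label{L4}
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion in $x_H$ and the Minkowski inequality,
\[
|\phi_j(x_H,\cdot)|_r\leq C\int_{|\xi_H|\leq2^{j+1}}\big\|(1+|\xi_3|)^r\hat\phi_j(\xi_H,\cdot)\big\|_{L^2(\R)}d\xi_H.
\]
The Cauchy--Schwarz inequality gives \eqref{h1}. It also gives \eqref{h2}, because the integral of $(1+|\xi_H|^2)^{-1}$ over this disk is at most $C(1+j)$.

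The spectrum of $\phi_j$ has measure at most $C2^{(2+\gamma)j}$, and $\frac12+\frac\gamma4=\frac a2-\theta$. The Hausdorff--Young and H\"older inequalities therefore yield
\[
\|\phi_j\|_{L^4}\leq C2^{(\frac a2-\theta)j}\|\phi_j\|_{L^2}\leq C2^{-\theta j}\|\phi\|_{\cH}.
\]
Summing over $j$ proves \eqref{L4}.
\end{proof}

For $N\geq1$, let $P_N$ be the projection onto the frequencies $|\xi|\leq N$. We shall work with the regularized system
\begin{gather}
\partial_tu+\cL u+P_N\big((u\cdot\nabla)u+\nabla p\big)=P_Nf,\qquad u|_{t=0}=P_Nu_0,\label{R1}\\
-\Delta p=\sum_{i,j=1}^3\partial_iu^j\partial_ju^i.\label{R2}
\end{gather}

\begin{proposition}\label{proapp}
Let $u_0$ and $f$ be as in Theorem \ref{thm}. For every $N$, system \eqref{R1}--\eqref{R2} has a unique global solution which is locally absolutely continuous with values in $\{\phi\in L^2: P_N\phi=\phi,\ \nabla\cdot\phi=0\}$. It satisfies
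\begin{equation}
\frac12\frac d{dt}\|u\|_{L^2}^2+\|\cL^{1/2}u\|_{L^2}^2=\int f\cdot u.\label{energy}
\end{equation}
\end{proposition}

\begin{proof}
On this space $\cL$ is bounded, and the nonlinear term $P_N\mathbb P(u\cdot\nabla)u$ is a bounded quadratic map. So \eqref{R1} is an ordinary differential equation with a unique local solution. Testing with $u$ gives \eqref{energy}. This identity keeps $\|u\|_{L^2}$ bounded on bounded time intervals, and the solution is global.
\end{proof}

\section{A priori estimates with $H^1$ initial data}

In this section $u=(v,w)$ is the solution given by Proposition \ref{proapp}, and
\[
U:=(u,\nabla_Hv).
\]
All spatial derivatives of $u$ lie in $L^2$. The projection $P_N$ is self-adjoint and commutes with Fourier multipliers, so it disappears from every energy identity below. None of the bounds depends on $N$.

We estimate in turn the energy, the trilinear terms, $\nabla_Hv$, and the remaining derivatives.

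\subsection{Low-order energy estimates}

\begin{proposition}\label{pro1}
For every $T>0$,
\[
\sup_{0\leq t\leq T}\|u\|_{L^2}^2+\int_0^T\big(\|\cL^{1/2}u\|_{L^2}^2+\|u\|_{\cH}^2\big)dt\leq C(1+T)A^2,
\]
where $A:=\|u_0\|_{L^2}+\|f\|_{L^1(0,T;L^2)}$.
\end{proposition}

\begin{proof}
Identity \eqref{energy} implies $\|u(t)\|_{L^2}\leq A$ for $t\leq T$. Integrating it in time bounds $\cL^{1/2}u$, and \eqref{coer} gives the rest.
\end{proof}

\subsection{Estimates of the trilinear terms}

The next proposition is the core of the paper. It concerns a fixed time, and it uses the equations only through $\nabla\cdot u=0$.

\begin{proposition}\label{protri}
Let $\phi,\psi,\chi$ be functions with $|\hat\phi|\leq|\hat u|$, $|\hat\psi|\leq|\hat U|$ and $|\hat\chi|\leq|\hat U|$. Then, for every integer $J\geq1$,
\begin{equation}
\left|\int(\nabla_Hw\otimes\partial_zv)\,\psi\right|\leq C\|U\|_{L^2}\Big(\sqrt J\,\|u\|_{\cH}\|U\|_{\cH}+2^{-\theta J/2}\|U\|_{\cH}^2\Big),\label{T1}
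\end{equation}
and
\begin{equation}
\left|\int\partial_z\phi\,\psi\,\chi\right|\leq C\|U\|_{L^2}\|u\|_{\cH}\|U\|_{\cH}.\label{T2}
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
e_j:=2^{aj/2}\|u_j\|_{0,s},\qquad E_j:=2^{aj/2}\|U_j\|_{0,s},\qquad E_n^*:=\sum_{|i-n|\leq N_0}E_i.
\]
Then $\sum e_j^2\leq\|u\|_{\cH}^2$ and $\sum(E_n^*)^2\leq C\|U\|_{\cH}^2$. For an admissible triple $(j,k,l)$ we write
\[
n:=\max\{j,k,l\},\qquad n_*:=\min\{j,k,l\}.
\]

\emph{Step 1. A summation inequality.} We claim that
\begin{equation}
\sum_{(j,k,l)\text{ admissible}}2^{-\kappa(n-n_*)}e_jE_n^*\leq C\|u\|_{\cH}\|U\|_{\cH}.\label{sum}
\end{equation}
Let $e_n^*:=\sum_{i\leq n}2^{-\kappa(n-i)/2}e_i$. By Young's inequality for convolutions, $\sum(e_n^*)^2\leq C\|u\|_{\cH}^2$. Since $n_*\leq j\leq n$, we have $e_j\leq2^{\kappa(n-n_*)/2}e_n^*$. At most $6(N_0+1)$ admissible triples share the same pair $(n,n_*)$. Summing first over $n_*$ therefore bounds the left side of \eqref{sum} by $C\sum_ne_n^*E_n^*$, and the claim follows.

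\emph{Step 2. A bound for \eqref{T1} in terms of the energy dissipation.} Set
\[
T_{jkl}:=\int(\nabla_Hw_j\otimes\partial_zv_k)\,\psi_l.
\]
We always apply Lemma \ref{lem1} for fixed $x_H$, and then integrate in $x_H$. In this integration the factors $\nabla_Hw_j$ and $\psi_l$ are placed in $L^2(\R^2)$, with
\[
\|\nabla_Hw_j\|_{0,r}\leq2^{j+1}\|w_j\|_{0,r}.
\]
The factor $v_k$ is placed in $L^\infty(\R^2)$, where \eqref{h2} gives
\[
\sup_{x_H}|v_k(x_H,\cdot)|_r\leq C\sqrt{1+n}\,\|U_k\|_{0,r}.
\]
We show that
\begin{equation}
|T_{jkl}|\leq C\sqrt{1+n}\;2^{-\kappa(n-n_*)}e_jE_n^*\|U\|_{L^2}.\label{low}
\end{equation}

Suppose first that $k=n_*$, so that $j,l\geq n-N_0$. We use \eqref{v3} with $K=2^{\gamma(k+1)}$. As $\gamma(\frac32-2s)=a-1$, this gives
\begin{align*}
|T_{jkl}|&\leq C\sqrt{1+n}\;2^{(a-1)k+j}\|u_j\|_{0,s}\|U\|_{L^2}\|U_l\|_{0,s}\\
&\leq C\sqrt{1+n}\;2^{-(a-1)(n-n_*)}e_jE_l\|U\|_{L^2}.
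\end{align*}
This implies \eqref{low}.

Suppose next that $k>n_*$. Then $\min\{j,l\}=n_*$ and $k\geq n-N_0$. We apply \eqref{v1} to the product $\psi_l\nabla_Hw_j$, with $K=2^{\gamma(n_*+1)}$, and \eqref{v2} to $v_k$. The result is
\[
|T_{jkl}|\leq C\sqrt{1+n}\;2^{\theta n_*+j+\gamma(1-s)k}\|u_j\|_{0,s}\|U_k\|_{0,s}\|U\|_{L^2}.
\]
By \eqref{exps},
\begin{align*}
\theta n_*+j+\gamma(1-s)k-\tfrac a2(j+k)&=-\theta(j-n_*)-\delta(k-j)\\
&\leq-\kappa(n-n_*)+\delta N_0.
\end{align*}
So \eqref{low} holds in this case too.

\emph{Step 3. A second bound, for high frequencies.} The factor $\sqrt{1+n}$ in \eqref{low} cannot be summed over all $n$. For large $n$ we use incompressibility instead. Since $\partial_zw=-\nabla_H\cdot v$, we have $\|w_j\|_{0,1}\leq C\|U_j\|_{L^2}$. We apply \eqref{v4} with $K=2^{\gamma(n+1)}$, and note that $1+\gamma(1-s)=a-\theta$. This yields
\begin{multline*}
|T_{jkl}|\leq C\sqrt{1+n}\;2^{(a-\theta)n}\|U_j\|_{L^2}\\
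\times\min\big\{\|U_k\|_{0,s}\|U_l\|_{L^2},\ \|U_k\|_{L^2}\|U_l\|_{0,s}\big\}.
\end{multline*}
Choose the alternative in which the norm $\|\cdot\|_{0,s}$ falls on the larger of $k$ and $l$. This index is one of the two largest among $j,k,l$. Each of the two largest indices $i$ satisfies $i\geq n-N_0$, and hence
\[
\|U_i\|_{L^2}\leq\|U_i\|_{0,s}\leq C2^{-an/2}\|U\|_{\cH}.
\]
The remaining factor is at most $\|U\|_{L^2}$. Therefore
\begin{equation}
|T_{jkl}|\leq C\sqrt{1+n}\;2^{-\theta n}\|U\|_{L^2}\|U\|_{\cH}^2.\label{high}
\end{equation}

For the triples with $n<J$ we use \eqref{low} and \eqref{sum}. They contribute at most $C\sqrt J\,\|U\|_{L^2}\|u\|_{\cH}\|U\|_{\cH}$. For those with $n\geq J$ we use \eqref{high}. There are at most $C(1+n)$ admissible triples with a given $n$, and
\[
\sum_{n\geq J}(1+n)^{3/2}2^{-\theta n}\leq C2^{-\theta J/2}.
\]
This proves \eqref{T1}.

\emph{Step 4. Proof of \eqref{T2}.} Set $S_{jkl}:=\int\partial_z\phi_j\,\psi_k\,\chi_l$. The hypotheses are symmetric in $\psi$ and $\chi$, so it is enough to treat the triples with $k\geq l$. For these, $\min\{j,l\}=n_*$ and $k\geq n-N_0$.

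Fix $x_H$. Apply \eqref{v1} to the product of $\psi_k$ with whichever of $\partial_z\phi_j$, $\chi_l$ has the index $n_*$, and then apply \eqref{v2} to $\phi_j$. We find
\[
\left|\int_\R\partial_z\phi_j\,\psi_k\,\chi_l\,dz\right|\leq C2^{\theta n_*+\gamma(1-s)j}|\phi_j|_s|\psi_k|_s|\chi_l|_0.
\]
Now integrate in $x_H$, using \eqref{h1} for the factor with the index $n_*$:
\[
|S_{jkl}|\leq C2^{(1+\theta)n_*+\gamma(1-s)j-\frac a2(j+k)}e_jE_k\|U\|_{L^2}.
\]
By \eqref{exps}, the exponent equals $-\delta(j-n_*)-\frac a2(k-n_*)$, which is at most $-\kappa(n-n_*)+\frac a2N_0$. Hence \eqref{T2} follows from \eqref{sum}.
\end{proof}

\subsection{Estimates of $\nabla_Hv$}

\begin{proposition}\label{pro2}
Let $X:=e+\|U\|_{L^2}^2$ and $K_1(t):=1+\|u\|_{\cH}^2+\|f\|_{H^1}$. Then
\begin{equation}
\frac{dX}{dt}+c_0\|U\|_{\cH}^2\leq CK_1(t)X\log X.\label{osgood}
\end{equation}
Consequently, for every $T>0$,
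\[
\sup_{0\leq t\leq T}\|U\|_{L^2}^2+\int_0^T\|U\|_{\cH}^2dt\leq M_1,
\]
where $M_1$ depends only on $\gamma$, $s$, $c_0$, $T$, $\|(u_0,\nabla_Hv_0)\|_{L^2}$ and $\|f\|_{L^1(0,T;H^1)}$.
\end{proposition}

\begin{proof}
Let
\[
\omega:=\partial_xv^2-\partial_yv^1,\qquad \eta:=\partial_zw=-\nabla_H\cdot v.
\]
At every frequency,
\begin{equation}
|\hat\omega|^2+|\hat\eta|^2=|\xi_H|^2|\hat v|^2=|\widehat{\nabla_Hv}|^2.\label{divcurl}
\end{equation}
Taking the horizontal curl of \eqref{R1}, and the $z$-derivative of its third component, we obtain
\begin{align*}
\partial_t\omega+\cL\omega+P_N\big(u\cdot\nabla\omega-\eta\omega+\partial_xw\,\partial_zv^2-\partial_yw\,\partial_zv^1\big)&=P_N(\partial_xf^2-\partial_yf^1),\\
\partial_t\eta+\cL\eta+P_N\big(u\cdot\nabla\eta+\eta^2+\partial_zv\cdot\nabla_Hw+\partial_z^2p\big)&=P_N\partial_zf^3.
\end{align*}
Let $\mathcal R$ be the multiplier with symbol $\xi_3^2/|\xi|^2$. By \eqref{R2},
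\[
\partial_z^2p=-\mathcal R\big(q+2\,\partial_zv\cdot\nabla_Hw+\eta^2\big),\qquad q:=\sum_{i,j=1}^2\partial_iv^j\partial_jv^i.
\]

We test the two equations with $\omega$ and $\eta$, and add \eqref{energy}. The transport terms vanish. In view of \eqref{divcurl},
\[
\frac12\frac{dX}{dt}+\|\cL^{1/2}U\|_{L^2}^2=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&:=-\int\big(\partial_xw\,\partial_zv^2-\partial_yw\,\partial_zv^1\big)\omega-\int(\partial_zv\cdot\nabla_Hw)\,(1-2\mathcal R)\eta,\\
I_2&:=\int\partial_zw\,(\omega^2-\eta^2)+\int\partial_z(\mathcal Rw)\,(q+\eta^2),\\
I_3&:=\int\big(f\cdot u+(\partial_xf^2-\partial_yf^1)\omega+\partial_zf^3\eta\big).
\end{align*}

Clearly $|I_3|\leq C\|f\|_{H^1}X^{1/2}$. The symbols of $\mathcal R$ and $1-2\mathcal R$ are bounded by one. By \eqref{divcurl}, we may therefore apply \eqref{T1} to $I_1$, with $\psi=\omega$ and $\psi=(1-2\mathcal R)\eta$. We may apply \eqref{T2} to $I_2$, with $\phi=w$ and $\phi=\mathcal Rw$. Together with \eqref{coer}, this gives
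\begin{multline*}
\frac12\frac{dX}{dt}+c_0\|U\|_{\cH}^2\leq X+C\|f\|_{H^1}X^{1/2}\\
+C_1X^{1/2}\Big(\sqrt J\,\|u\|_{\cH}\|U\|_{\cH}+2^{-\theta J/2}\|U\|_{\cH}^2\Big)
\end{multline*}
for every integer $J\geq1$, with $C_1$ independent of $J$.

At each time, let $J$ be the least positive integer such that $C_1X^{1/2}2^{-\theta J/2}\leq c_0/4$. Then $J\leq C\log X$, and Young's inequality gives
\[
C_1X^{1/2}\sqrt J\,\|u\|_{\cH}\|U\|_{\cH}\leq\frac{c_0}4\|U\|_{\cH}^2+C\|u\|_{\cH}^2X\log X.
\]
This proves \eqref{osgood}. It follows that
\[
\log X(t)\leq\log X(0)\,\exp\left(C\int_0^tK_1\,d\tau\right),
\]
and $\int_0^TK_1\,dt$ is bounded by Proposition \ref{pro1}. Finally, integrating \eqref{osgood} in time bounds $\int_0^T\|U\|_{\cH}^2dt$.
\end{proof}

\subsection{Estimates of $\nabla u$ and of higher derivatives}

\begin{proposition}\label{pro3}
Let $m\geq1$ be an integer, and let $u_0\in H^m$ and $f\in L^1(0,T;H^m)$. Then
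\[
\sup_{0\leq t\leq T}\|\nabla^mu\|_{L^2}^2+\int_0^T\big(\|\cL^{1/2}\nabla^mu\|_{L^2}^2+\|\nabla^mu\|_{\cH}^2\big)dt\leq M_2,
\]
where $M_2$ depends only on $\gamma$, $s$, $c_0$, $m$, $T$, $\|u_0\|_{H^m}$ and $\|f\|_{L^1(0,T;H^m)}$.
\end{proposition}

\begin{proof}
We begin with $m=1$. Testing \eqref{R1} with $-\Delta u$ gives
\[
\frac12\frac d{dt}\|\nabla u\|_{L^2}^2+\|\cL^{1/2}\nabla u\|_{L^2}^2=-\sum_{i,j,k=1}^3\int\partial_iu^j\,\partial_ju^k\,\partial_iu^k+\int\nabla f:\nabla u.
\]
Among the indices $i,j,k$, there are two which are both horizontal or both equal to $3$. So one of the three factors is an entry of $\nabla_Hv$, or it is $\partial_zw=-\nabla_H\cdot v$. By \eqref{L4}, the cubic term is at most
\[
C\|\nabla_Hv\|_{L^4}\|\nabla u\|_{L^4}\|\nabla u\|_{L^2}\leq C\|U\|_{\cH}\|\nabla u\|_{\cH}\|\nabla u\|_{L^2}.
\]
Using \eqref{coer} and Young's inequality, we arrive at
\[
\frac d{dt}\|\nabla u\|_{L^2}^2+\|\cL^{1/2}\nabla u\|_{L^2}^2\leq C\big(1+\|U\|_{\cH}^2+\|f\|_{H^1}\big)\big(1+\|\nabla u\|_{L^2}^2\big).
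\]
Proposition \ref{pro2}, Gr\"onwall's inequality and \eqref{coer} prove the case $m=1$.

Now let $m\geq2$. We apply $\nabla^m$ to \eqref{R1} and test with $\nabla^mu$. The term $u\cdot\nabla\nabla^mu$ contributes nothing, and the rest of the nonlinearity is at most
\[
C\sum_{r=1}^m\|\nabla^ru\|_{L^4}\|\nabla^{m+1-r}u\|_{L^4}\|\nabla^mu\|_{L^2}.
\]
The Gagliardo--Nirenberg inequality gives
\[
\|\nabla^ru\|_{L^4}\leq C\|\nabla u\|_{L^4}^{\frac{m-r}{m-1}}\|\nabla^mu\|_{L^4}^{\frac{r-1}{m-1}}.
\]
By this and \eqref{L4}, the sum is at most $C\|\nabla u\|_{\cH}\|\nabla^mu\|_{\cH}\|\nabla^mu\|_{L^2}$. As before, it follows that
\begin{multline*}
\frac d{dt}\|\nabla^mu\|_{L^2}^2+\|\cL^{1/2}\nabla^mu\|_{L^2}^2\\
\leq C\big(1+\|\nabla u\|_{\cH}^2+\|f\|_{H^m}\big)\big(1+\|\nabla^mu\|_{L^2}^2\big).
\end{multline*}
The case $m=1$ bounds the time integral of the coefficient, and Gr\"onwall's inequality completes the proof.
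\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
We shall use the following two estimates. Let $u$ and $\tilde u$ be divergence free fields in $H^1$ with $\nabla u\in\cH$, and let $h:=u-\tilde u$. By the Sobolev inequality and \eqref{L4},
\begin{equation}
\|(u\cdot\nabla)u\|_{L^2}\leq\|u\|_{L^4}\|\nabla u\|_{L^4}\leq C\|u\|_{H^1}\|\nabla u\|_{\cH}.\label{nonlin}
\end{equation}
Since $\int(\tilde u\cdot\nabla)h\cdot h=0$, we also have, by \eqref{L4} and \eqref{coer},
\begin{equation}
\begin{aligned}
\left|\int\big((u\cdot\nabla)u-(\tilde u\cdot\nabla)\tilde u\big)\cdot h\right|
&\leq\|\nabla u\|_{L^4}\|h\|_{L^4}\|h\|_{L^2}\\
&\leq\tfrac12\|\cL^{1/2}h\|_{L^2}^2+C\big(1+\|\nabla u\|_{\cH}^2\big)\|h\|_{L^2}^2.
\end{aligned}\label{diff}
\end{equation}

\textbf{(i) Existence.} Fix $T>0$. Let $u^{(N)}$ be the solution of \eqref{R1}--\eqref{R2}, and put
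\[
B^{(N)}:=\mathbb P(u^{(N)}\cdot\nabla)u^{(N)}-f.
\]
By Propositions \ref{pro1} and \ref{pro3} and by \eqref{nonlin}, there is a constant $M$, independent of $N$, such that
\[
\|u^{(N)}\|_{L^\infty(0,T;H^1)}+\|\nabla u^{(N)}\|_{L^2(0,T;\cH)}+\|B^{(N)}\|_{L^1(0,T;L^2)}\leq M.
\]
For $N'>N$, the difference $h:=u^{(N)}-u^{(N')}$ satisfies
\[
\partial_th+\cL h+B^{(N)}-B^{(N')}=(1-P_N)B^{(N)}-(1-P_{N'})B^{(N')}.
\]
We test this equation with $h$. On the right side we move the projections onto $h$, and use
\[
\|(1-P_{N'})h\|_{L^2}\leq\|(1-P_N)h\|_{L^2}\leq N^{-1}\|\nabla h\|_{L^2}\leq2M/N.
\]
Together with \eqref{diff}, this gives
\[
\frac d{dt}\|h\|_{L^2}^2\leq C\big(1+\|\nabla u^{(N)}\|_{\cH}^2\big)\|h\|_{L^2}^2+\frac{4M}N\big(\|B^{(N)}\|_{L^2}+\|B^{(N')}\|_{L^2}\big).
\]
Moreover $\|h(0)\|_{L^2}\leq N^{-1}\|\nabla u_0\|_{L^2}$. By Gr\"onwall's inequality, $(u^{(N)})$ is a Cauchy sequence in $C([0,T];L^2)$, for every $T$.

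Let $u$ be its limit. Then $u(0)=u_0$, and $u^{(N)}\otimes u^{(N)}\to u\otimes u$ in $C([0,T];L^1)$. Since $\sigma$ is bounded by a polynomial, we can pass to the limit in \eqref{R1} in a Sobolev space of sufficiently negative order. The bounds of Propositions \ref{pro1} and \ref{pro3} pass to $u$ by weak lower semicontinuity. Thus $u$ is a global strong solution, and it has the asserted $H^m$ regularity.

\textbf{(ii) Uniqueness and continuous dependence.} Let $u$ and $\tilde u$ be two global strong solutions with the same force, and let $h:=u-\tilde u$. By Definition \ref{def} and \eqref{coer}, both $\nabla u$ and $\nabla\tilde u$ belong to $L^2(0,T;\cH)$. Hence, by \eqref{nonlin},
\[
\partial_th+\cL h=-\mathbb P\big((u\cdot\nabla)u-(\tilde u\cdot\nabla)\tilde u\big)\in L^2(0,T;L^2).
\]
We test with $P_Nh$, integrate in time, and let $N\to\infty$. With \eqref{diff}, this yields
\[
\|h(t)\|_{L^2}^2\leq\|h(0)\|_{L^2}^2+C\int_0^t\big(1+\|\nabla u\|_{\cH}^2\big)\|h\|_{L^2}^2\,d\tau.
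\]
Therefore
\[
\sup_{0\leq t\leq T}\|h(t)\|_{L^2}^2\leq\|h(0)\|_{L^2}^2\exp\left(C\int_0^T\big(1+\|\nabla u\|_{\cH}^2\big)dt\right).
\]
Uniqueness and continuous dependence follow.
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{cor1} and \ref{cor2}}]
For Corollary \ref{cor1}, take $s=0$ and $\gamma=\frac{4\alpha-2}3\in(0,1]$, so that $a=2\alpha$. The condition $\frac2\alpha+\frac3\beta\leq4$ says exactly that $\alpha/\gamma\leq\beta$. Hence
\[
\rho(\xi)^a\leq C\big(1+|\xi_H|^{2\alpha}+|\xi_3|^{2\beta}\big),
\]
which gives \eqref{symbol}. The other two operators in that corollary have symbols at least as large as those of the cases $(\alpha,\beta)=(1,\frac32)$ and $(1,2)$, with $\nu_1=\nu$ and $\nu_2=\varepsilon$.

For Corollary \ref{cor2}, take $\gamma=1$ and $s=\frac54-\frac a2\in[0,\frac12)$. Then \eqref{param} holds and $\rho(\xi)\leq2(1+|\xi|)$. So \eqref{symbol} holds for $|\xi|\geq1$. It also holds for $|\xi|\leq1$, where its right side is bounded.
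\end{proof}

\section{Appendix}

We prove Lemma \ref{lem1}. Let $g$ be $K$-limited. Inequality \eqref{v2} follows from $|\xi_3|\leq K^{1-s}(1+|\xi_3|)^s$ on $[-K,K]$. For $r\in\{0,s\}$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|g\|_{L^\infty}\leq C|g|_r\left(\int_{-K}^K\frac{d\xi_3}{(1+|\xi_3|)^{2r}}\right)^{1/2}\leq CK^{\frac12-r}|g|_r.\label{A1}
\end{equation}
For any $\phi$, let $\phi^\flat$ be the part of $\phi$ with frequencies in $[-K,K]$, and let $\phi^\sharp:=\phi-\phi^\flat$. Then $|\phi^\sharp|_0\leq K^{-s}|\phi|_s$.

\emph{Proof of \eqref{v1}.} If $\phi$ is $K$-limited, the inequality follows from \eqref{A1}. If $\psi$ is $K$-limited, then \eqref{A1} gives
\[
|\phi\psi|_0\leq\|\phi^\flat\|_{L^\infty}|\psi|_0+|\phi^\sharp|_0\|\psi\|_{L^\infty}\leq CK^{\frac12-s}|\phi|_s|\psi|_0.
\]

\emph{Proof of \eqref{v3}.} By \eqref{v1} and $|g'|_0\leq K|g|_0$,
\[
\left|\int_\R\phi\,g'\psi^\sharp dz\right|\leq|\phi g'|_0|\psi^\sharp|_0\leq CK^{\frac32-2s}|\phi|_s|g|_0|\psi|_s.
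\]
The product $g'\psi^\flat$ is $2K$-limited. In $\int_\R\phi\,g'\psi^\flat dz$ we may therefore replace $\phi$ by its part $\tilde\phi$ with frequencies in $[-2K,2K]$. Integrating by parts, and using \eqref{v2} and \eqref{A1}, we obtain
\begin{align*}
\left|\int_\R\tilde\phi\,g'\psi^\flat dz\right|&\leq|g|_0\Big(|\tilde\phi'|_0\|\psi^\flat\|_{L^\infty}+\|\tilde\phi\|_{L^\infty}|(\psi^\flat)'|_0\Big)\\
&\leq CK^{\frac32-2s}|\phi|_s|g|_0|\psi|_s.
\end{align*}

\emph{Proof of \eqref{v4}.} The first alternative follows from $\|\phi\|_{L^\infty}\leq C|\phi|_1$ and \eqref{v2}. For the second, multiplication by $\phi$ is bounded on $L^2(\R)$ and on $H^1(\R)$, with norm at most $C|\phi|_1$. By interpolation, $|\phi\psi|_s\leq C|\phi|_1|\psi|_s$. Since $|g'|_{-s}\leq K^{1-s}|g|_0$, we conclude that
\[
\left|\int_\R\phi\,g'\psi\,dz\right|\leq|g'|_{-s}|\phi\psi|_s\leq CK^{1-s}|\phi|_1|g|_0|\psi|_s.
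\]
This completes the proof of Lemma \ref{lem1}.

\end{document}
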